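\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tF}{\widetilde{F}}

\title{A majority rule for coloring with square-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph $K$ \emph{multiplicative} if, whenever a tensor product $G\times H$ has a homomorphism to $K$, so does one of its factors. Wrochna proved that every graph with no four-cycle is multiplicative. His proof, and the later one by Tardif and Wrochna, split into three cases and settle one of them by the multiplicativity of odd cycles. We give a short proof in which a single majority rule in the universal cover of $K$ colors a factor. Nothing is assumed about cycles, so the theorems of El-Zahar and Sauer on $K_3$ and of H\"aggkvist et al.\ on odd cycles are included. By varying the weight of one voter, we also obtain the stronger form of Wrochna's theorem, on recoloring.
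\end{abstract}

\section{Introduction}

A graph $K$ is multiplicative if $G\times H\to K$ forces $G\to K$ or $H\to K$ (definitions are in Section~\ref{sec:prelims}). Hedetniemi conjectured that every clique has this property. El-Zahar and Sauer~\cite{ES85} proved it for $K_3$, and H\"aggkvist et al.~\cite{HHMN88} extended their result to all odd cycles. Shitov~\cite{Shi19} refuted the conjecture, and it is now known to fail for every $K_n$ with $n\ge4$~\cite{Tar23}. See~\cite{Zhu25} for a survey.

After a partial result of Delhomm\'e and Sauer~\cite{DS02}, Wrochna~\cite{Wro17} showed that all square-free graphs $K$ are multiplicative. He also proved a structural form of this: for connected non-bipartite $G$ and $H$, every $K$-coloring of $G\times H$ can be recolored, one vertex at a time, until it factors through $G$, $H$ or a cycle. We give short proofs of both statements, as Theorems~\ref{thm:main} and~\ref{thm:recolor}. The only results we quote are textbook facts on covering trees and free groups.

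\subparagraph{Earlier proofs}
The proof in~\cite{Wro17} begins with a trichotomy. Either the cycles of $G$ have trivial image in $K$, or those of $H$ do, or all cycles of the product wind around one closed walk. In each case the coloring is then simplified by an induction on extremal sets. Tardif and Wrochna~\cite{TW19}, whose proof is the closest to ours, replaced this induction by covering graphs and obtained multiplicativity without recoloring. They keep the trichotomy, use medians in a tree for its first two cases, and pass to a unicyclic cover in the third.

In both proofs the third case ends with an appeal to the multiplicativity of odd cycles, which needs an argument of its own. For that theorem, Argento, Charbit and Newman~\cite{ACN18} found an explicit rule that chooses between the colors at the two ends of a fixed edge of $G$. Their proof uses parity lemmas from~\cite{ES85,HHMN88}.

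\subparagraph{Proof outline}
Our main observation is that a median can do the work of all three cases, including the theorem on odd cycles.

In Section~\ref{sec:lift} we lift the coloring to the universal cover $T$ of $K$. A parity argument selects the factor to be colored, say $H$. This argument comes from~\cite{Wro17} and goes back to~\cite{ES85}. We use it to lift the colors seen by a vertex $h$ of $H$, along an odd closed walk in $G$, to a sequence $x_0,x_1,x_2,\dots$ lying in one side of the bipartition of $T$.

In Section~\ref{sec:vote} we color $h$ by the median of three voters: $x_0$, $x_1$, and the long-run average of the sequence. This completes the proof of multiplicativity. The use of medians and the correction of their parity are due to~\cite{TW19}; the new point is the choice of voters.

Section~\ref{sec:recolor} proves the recoloring statement, and only there does the trichotomy appear. In place of the induction on extremal sets, we let the original color of a vertex take part in a vote and decrease its weight to zero.

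\section{Preliminaries}\label{sec:prelims}

\subparagraph{Graphs and colorings}
Graphs are non-empty, simple and loopless. Those named $G,H,K$ are finite. A graph is \emph{square-free} if it has no subgraph $C_4$, that is, if distinct vertices have at most one common neighbor. A \emph{homomorphism} $G\to K$, or \emph{$K$-coloring} of $G$, is a map of vertices that preserves adjacency. In the \emph{product} $G\times H$, the pairs $(g,h)$ and $(g',h')$ are adjacent when $gg'$ and $hh'$ are edges. A product of connected non-bipartite graphs is connected and non-bipartite. To \emph{recolor} a $K$-coloring is to change it one vertex at a time so that every intermediate map is a $K$-coloring.

\subparagraph{Covers}
A connected graph $F$ has a \emph{universal cover}: a tree $\tF$ with a surjective homomorphism $p\colon\tF\to F$ that maps the neighbors of each vertex $x$ bijectively to those of $p(x)$. We write $p$ for all such maps. Let $\pi(F)$ be the group of automorphisms $\sigma$ of $\tF$ with $p\sigma=p$. A \emph{lift} of a homomorphism $\nu\colon A\to F$ is a homomorphism $f\colon A\to\tF$ with $pf=\nu$. We use the following standard facts~\cite[Sections 1.3 and 1.A]{Hat02}.
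\begin{itemize}
\item[(C1)] The group $\pi(F)$ is free. If $p(x)=p(y)$, exactly one of its elements takes $x$ to $y$.
\item[(C2)] If $A$ is a forest, then $\nu$ has a lift. If $A$ is connected and $f,f'$ are lifts of $\nu$, then $f'=\sigma f$ for a unique $\sigma\in\pi(F)$.
\item[(C3)] If $Z$ is an infinite cyclic subgroup of $\pi(F)$, then $\tF/Z$ is a graph with exactly one cycle, and $p$ induces a homomorphism $\tF/Z\to F$.
\end{itemize}

\begin{fact}[{see \cite[Chapter I, \S2]{LS77}}]\label{fact:free}
In a free group, the centralizer of every element other than $1$ is infinite cyclic.
\end{fact}

It follows that every $r\ne1$ has infinite order, that two commuting elements are powers of a common element, and that whatever commutes with $r^2$ commutes with $r$.

\subparagraph{Parity}
We call the vertices on one side of the bipartition of a tree \emph{even}, and the others \emph{odd}. An automorphism is \emph{even} if it preserves the sides and \emph{odd} if it exchanges them. If $F$ is non-bipartite, lifting an odd closed walk shows that $\pi(F)$ has an odd element.

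\section{Lifting the coloring to a tree}\label{sec:lift}

In this section $G$ and $H$ are connected and non-bipartite, $K$ is connected and square-free, and $\mu\colon G\times H\to K$ is a homomorphism. Let $T=\widetilde K$. Square-freeness is used only in the next lemma. It belongs to the covering theory used in~\cite{TW19,Mat24}, but a direct proof is short.

\begin{lemma}\label{lem:lift}
If $A,A'$ are trees, each with an edge, then every homomorphism $\nu\colon A\times A'\to K$ has a lift.
\end{lemma}
\begin{proof}
For an edge $e$ of $A'$, the graph $A\times e$ is a forest, so $\nu$ has a lift $f$ on it. Add the remaining vertices $b$ of $A'$ in order of distance from $e$. When $b$ is added, it has exactly one neighbor $b'$ already present, and $b'$ has a neighbor $b''$ already present. For $a\in V(A)$, let $N$ be the set of pairs $(a',b')$ with $a'$ adjacent to $a$. We need a vertex $f(a,b)$ above $\nu(a,b)$ that is adjacent to all of $f(N)$.

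All of $f(N)$ is adjacent to $f(a,b'')$. So if $\nu(a,b)=\nu(a,b'')$, take $f(a,b)=f(a,b'')$. Otherwise these two colors have only one common neighbor, so $\nu$ is constant on $N$. Since $p$ is injective on the neighbors of $f(a,b'')$, the set $f(N)$ is a single vertex. Take its neighbor above $\nu(a,b)$.
\end{proof}

Define $\tilde\mu\colon\tG\times\tH\to K$ by $\tilde\mu(g,h)=\mu(p(g),p(h))$. The graph $\tG\times\tH$ has two components. Let $X$ be the one in which $g$ and $h$ have equal parity, and let $f\colon X\to T$ be a lift of $\tilde\mu$ on $X$. As $X$ is connected, we can name the sides of $T$ so that $f(g,h)$ has the common parity of $g$ and $h$.

If $\alpha\in\pi(G)$ and $\beta\in\pi(H)$ have equal parity, then $(g,h)\mapsto f(\alpha g,\beta h)$ is another lift on $X$. By (C2), there is a unique $\rho(\alpha,\beta)\in\pi(K)$ such that
\[
f(\alpha g,\beta h)=\rho(\alpha,\beta)\,f(g,h)\qquad\text{for all }(g,h)\in X .
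\]
By uniqueness, $\rho$ is a group homomorphism. The element $\rho(\alpha,\beta)$ has the common parity of $\alpha$ and $\beta$.

So far $G$ and $H$ play the same role. The symmetry is broken when we extend $f$ to the second component.

\begin{lemma}\label{lem:extend}
After possibly exchanging $G$ and $H$, the map $f$ extends to a lift of $\tilde\mu$ on all of $\tG\times\tH$ such that:
\begin{itemize}
\item[\rm(a)] $f(g,h)$ has the parity of $h$;
\item[\rm(b)] there are an odd $\alpha\in\pi(G)$ and an $r\in\pi(K)$ with $f(\alpha g,h)=rf(g,h)$ for all $g,h$;
\item[\rm(c)] for each $\eta\in\pi(H)$ there is a $\sigma\in\pi(K)$ with $f(g,\eta h)=\sigma f(g,h)$ for all $g,h$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose odd $\alpha\in\pi(G)$ and $\beta\in\pi(H)$. The elements $\rho(\alpha,\beta)$ and $\rho(\alpha,\beta^{-1})$ commute, so they equal $s^k$ and $s^l$ for some $s$. Both are odd, so $k$ and $l$ are odd. Hence one of the exponents in
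\[
\rho(\alpha^2,1)=s^{k+l},\qquad \rho(1,\beta^2)=s^{k-l}
\]
is divisible by $4$. By symmetry, assume it is the first. Then $\rho(\alpha^2,1)=r^2$ for an even element~$r$.

The map $(g,h)\mapsto(\alpha g,h)$ is an isomorphism from $X$ to the other component. Extend $f$ by setting $f(\alpha g,h)=rf(g,h)$ for $(g,h)\in X$. This is a lift of $\tilde\mu$. It satisfies (a) because $r$ is even, and it satisfies (b) on both components because $\rho(\alpha^2,1)=r^2$.

Given $\eta$, (C2) provides a $\sigma$ such that the identity in (c) holds on $X$. For $(g,h)\in X$, computing $f(\alpha^2g,\eta h)$ in two ways gives $\sigma r^2=r^2\sigma$, by (C1). Thus $\sigma r=r\sigma$, and
$f(\alpha g,\eta h)=r\sigma f(g,h)=\sigma f(\alpha g,h)$.
This is (c) on the other component.
\end{proof}

\section{Coloring a factor by majority}\label{sec:vote}

For an edge $uv$ of $T$, the \emph{half-tree} $T_{uv}$ is the component of $T-uv$ containing $u$. For a half-tree $B$, put $B(x)=1$ if $x\in B$ and $B(x)=-1$ otherwise. A \emph{vote} is a real function $w$ on half-trees such that:
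\begin{itemize}
\item $w(B)\le w(B')$ whenever $B\subseteq B'$;
\item $w(T_{uv})=-w(T_{vu})\ne0$ for every edge $uv$;
\item for some finite subtree $S$, we have $w(B)>0$ whenever $B\supseteq S$.
\end{itemize}
The basic example is $w(B)=B(x_1)+\dots+B(x_n)$ with $n$ odd. The next two lemmas adapt the median construction of~\cite{TW19}.

\begin{lemma}\label{lem:median}
Every vote $w$ has a unique \emph{median}: a vertex $m$ such that $w(B)>0$ if and only if $m\in B$.
\end{lemma}
\begin{proof}
Direct each edge towards its positive side, and let $m$ be a sink of the finite tree $S$. An edge at $m$ outside $S$ also points to $m$, since all of $S$ lies on that side. A half-tree avoiding $m$ is contained in some $T_{vm}$, so it is negative and its complement is positive. The median is unique because half-trees separate vertices.
\end{proof}

A median may have the wrong parity, in which case we move it by one step. Fix a neighbor $k^+$ of each vertex $k$ of $K$. For $m,x\in V(T)$, define
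\[
[m]_x=\begin{cases}p(m)&\text{if $m$ and $x$ have equal parity,}\\ p(m)^+&\text{otherwise.}\end{cases}
\]
Note that $[\sigma m]_{\sigma x}=[m]_x$ for $\sigma\in\pi(K)$. Say that $B=T_{uv}$ is \emph{closed for $x$} if $v$ has the parity of $x$. Since $u$ is the only vertex of $B$ with a neighbor outside $B$, we then have
\begin{equation}\label{eq:closed}
B(z)\le B(z')\quad\text{whenever $z$ has the parity of $x$ and $z'$ is adjacent to $z$.}\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:adjacent}
Let $x,y\in V(T)$ have opposite parity, and let $w,w'$ be votes with medians $m,m'$. Suppose $w(B)>0$ implies $w'(B)>0$ for every $B$ closed for $x$. Then $[m]_x$ and $[m']_y$ are adjacent in $K$.
\end{lemma}
\begin{proof}
If $m=m'$, the two colors are $p(m)$ and $p(m)^+$. Otherwise, each step $uv$ of the path from $m$ to $m'$ has $m\in T_{uv}$ and $m'\notin T_{uv}$. So $T_{uv}$ is not closed for $x$, and the step goes from the parity of $x$ to that of $y$. Parities alternate, so there is only one step, and the two colors are $p(m)$ and $p(m')$.
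\end{proof}

It remains to choose the voters.

\begin{theorem}\label{thm:main}
Every square-free graph $K$ is multiplicative.
\end{theorem}
\begin{proof}
Suppose that $\mu\colon G\times H\to K$ and that neither factor maps to $K$. Replace $G$ and $H$ by components that do not map to $K$. These have edges, so $K$ has an edge, so they are non-bipartite. Replace $K$ by the component containing the image of $G\times H$. Take $f,\alpha,r$ from Lemma~\ref{lem:extend}. We will construct a homomorphism $H\to K$, a contradiction.

Choose a path $g_0,\dots,g_n$ in $\tG$ with $g_n=\alpha g_0$. Its length $n$ is odd. Continue it to an infinite walk by $g_{i+n}=\alpha g_i$. For $h\in V(\tH)$, put $x_i=f(g_i,h)$. All $x_i$ have the same parity by (a), and $x_{i+n}=rx_i$ by (b). Define
\[
w_h(B)=B(x_0)+B(x_1)+\lim_{j\to\infty}\frac{B(x_j)+\dots+B(x_{j+n-1})}{n}.
\]

The fraction is eventually constant, because $B(x_{j+n})=B(x_j)$ for large $j$. This is clear if $r=1$. Otherwise, let $B=T_{uv}$. The paths from $x_j$ to $x_{j+n}$ are the images of $n$ fixed paths under the distinct elements $1,r,r^2,\dots$, so by (C1) only finitely many of them contain $u$.

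As $n$ is odd, the limit is a non-zero number in $[-1,1]$, while $B(x_0)+B(x_1)$ is $0$ or $\pm2$. Hence $w_h$ is a vote, with $S$ the path from $x_0$ to $x_1$. Let $m_h$ be its median, and give $h$ the color $[m_h]_{x_0}$. By (c), replacing $h$ with $\eta h$ applies a single $\sigma$ to all the $x_i$, hence also to $m_h$. So the color depends only on $p(h)$.

Every edge of $H$ is the image of an edge $hh'$ of $\tH$. Put $y_i=f(g_i,h')$. Then $x_1$ is adjacent to $y_0$, and each $x_i$ is adjacent to $y_{i+1}$. If $B$ is closed for $x_0$, then \eqref{eq:closed} gives
\[
B(x_0)+B(x_1)\le B(y_1)+B(y_0)\qquad\text{and}\qquad B(x_i)\le B(y_{i+1})\ \text{ for all }i .
\]
Thus $w_h(B)\le w_{h'}(B)$. By Lemma~\ref{lem:adjacent}, the colors of $h$ and $h'$ are adjacent.
\end{proof}

When $K$ is a cycle and $r\ne1$, the tree $T$ is a line and $r$ is a translation. Then $m_h$ is whichever of $x_0,x_1$ lies further in the direction of $r$, which is essentially the rule of~\cite{ACN18}.

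\section{Recoloring}\label{sec:recolor}

We return to the maps $f\colon X\to T$ and $\rho$ defined before Lemma~\ref{lem:extend}. Consider the subgroups
\[
\Gamma_G=\{\rho(\alpha,1)\mid\alpha\text{ even}\},\qquad
\Gamma_H=\{\rho(1,\beta)\mid\beta\text{ even}\}
\]
of $\pi(K)$. Each element of one commutes with each element of the other. When $\Gamma_G$ is trivial, all vertices of $G$ can vote, and the recoloring is given by a formula.

\begin{lemma}\label{lem:trivial}
If $\Gamma_G$ is trivial, then $\mu$ can be recolored to a $K$-coloring that factors through the projection to $H$.
\end{lemma}
\begin{proof}
The map $(g,h)\mapsto(p(g),h)$ takes $X$ onto all vertices and edges of $G\times\tH$, because $\pi(G)$ has an odd element. Two vertices with the same image differ by an even element of $\pi(G)$. Hence $f$ induces a homomorphism $\bar f\colon G\times\tH\to T$, and $\bar f(g,h)$ has the parity of $h$. As $G\times\tH$ is connected, (C2) gives for each $\eta\in\pi(H)$ a $\sigma$ with $\bar f(g,\eta h)=\sigma\bar f(g,h)$ for all $g,h$.

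Let $(c_i)_{i\in\mathbb Z_n}$ be a closed walk of odd length $n$ through all vertices of $G$. For a vertex $(g,h)$ of $G\times\tH$, put $x=\bar f(g,h)$ and $x_i=\bar f(c_i,h)$. For $t=0,\dots,n$, let $\mu_t(g,p(h))=[m]_x$, where $m$ is the median of the vote
\[
w(B)=2t\,B(x)+\sum_{i\in\mathbb Z_n}B(x_i).
\]
As before, replacing $h$ with $\eta h$ does not change this color. For $t=n$ the median is $x$, so $\mu_n=\mu$. For $t=0$ the color does not depend on $g$.

We claim that if $(g,h)$ and $(g',h')$ are adjacent and $|t-t'|\le1$, then $\mu_t(g,p(h))$ and $\mu_{t'}(g',p(h'))$ are adjacent. This proves the lemma, since we can then pass from $\mu_t$ to $\mu_{t-1}$ by changing the vertices one at a time, in any order.

Let $y,y_i,w'$ be defined from $g',h',t'$ in the same way, and let $B=T_{uv}$ be closed for $x$. Since $n$ is odd, the closed walk $x_0,y_1,x_2,y_3,\dots$ of length $2n$ visits all the $x_i$ and $y_i$, including $x$ and $y$. If it stays on one side of the edge $uv$, then $w(B)$ and $w'(B)$ have the same sign. Otherwise it has a step from $v$ to $u$, which by parity is a step from some $x_j$ to $y_{j+1}$. Then $B(y_{j+1})=B(x_j)+2$, so \eqref{eq:closed} gives
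\[
\sum_i B(y_i)\ge\sum_i B(x_i)+2\qquad\text{and}\qquad 2t'B(y)\ge 2t'B(x)\ge 2tB(x)-2 .
\]
Thus $w'(B)\ge w(B)$. The claim now follows from Lemma~\ref{lem:adjacent}.
\end{proof}

In the remaining case we fold leaves in a cover with one cycle, as suggested informally in~\cite{Wro17}.

\begin{theorem}\label{thm:recolor}
Let $K$ be square-free, and let $G,H$ be connected and non-bipartite. Every $\mu\colon G\times H\to K$ can be recolored to a composition of homomorphisms $G\times H\to I\to K$, where $I$ is $G$, $H$ or a cycle.
\end{theorem}
\begin{proof}
We may assume that $K$ is connected. By Lemma~\ref{lem:trivial} and symmetry, we may also assume that there are elements $a\in\Gamma_G$ and $b\in\Gamma_H$ other than $1$. The group $\Gamma_G$ centralizes $b$, so it is abelian by Fact~\ref{fact:free}. Hence the centralizer $Z$ of $a$, which is infinite cyclic, contains both $\Gamma_G$ and $\Gamma_H$. It contains every $\rho(\alpha,\beta)^2=\rho(\alpha^2,1)\rho(1,\beta^2)$, and therefore every $\rho(\alpha,\beta)$.

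The graph $X$ maps onto all vertices and edges of $G\times H$, and two vertices with the same image differ by a pair $(\alpha,\beta)$ of equal parity. So $f$ induces a homomorphism $\gamma\colon G\times H\to T/Z$ whose composition with $T/Z\to K$ is $\mu$. Its image $I$ is finite, connected and non-bipartite, so by (C3) it has exactly one cycle.

If $I$ is not this cycle, it has a leaf $u$, whose neighbor $v$ has another neighbor $u'$ in $I$. All neighbors of vertices in $\gamma^{-1}(u)$ are mapped to $v$. We can therefore change the values on $\gamma^{-1}(u)$ to $u'$, one at a time. This recolors $\mu$ and replaces $I$ by $I-u$. Repeat until $I$ is a cycle.
\end{proof}

\section{Conclusions}

The proof of Theorem~\ref{thm:main} also gives the \emph{strong multiplicativity} established in~\cite{Wro17,TW19}. That is, if $C,D$ are odd cycles in connected graphs $G,H$, it suffices that $\mu$ be defined on $(C\times H)\cup(G\times D)$. To see this, take two-way infinite paths $A\subseteq\tG$ and $A'\subseteq\tH$ covering $C$ and $D$, and let $\alpha,\beta$ shift them by one turn. The first paragraph of the proof of Lemma~\ref{lem:extend} needs a lift only on $X\cap(A\times A')$. Once $H$ is selected, Lemma~\ref{lem:lift} and (C2) extend this lift to $X\cap(A\times\tH)$, and the rest of the argument runs with $A$ in place of $\tG$.

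We have not treated the multiplicative graphs with squares found in~\cite{Tar05,TW19}, such as the circular cliques $K_{p/q}$ with $p/q<4$. For graphs with squares Lemma~\ref{lem:lift} fails, and $T$ would have to be replaced by a cover that keeps the squares.

\begin{thebibliography}{HHMN88}

\bibitem[ACN18]{ACN18}
A.~Argento, P.~Charbit and A.~Newman.
Explicit 3-colorings for exponential graphs.
arXiv:1808.08691, 2018.

\bibitem[DS02]{DS02}
C.~Delhomm\'e and N.~Sauer.
Homomorphisms of products of graphs into graphs without four cycles.
\emph{Combinatorica} 22 (2002), 35--46.

\bibitem[ES85]{ES85}
M.~El-Zahar and N.~Sauer.
The chromatic number of the product of two 4-chromatic graphs is 4.
\emph{Combinatorica} 5 (1985), 121--126.

\bibitem[Hat02]{Hat02}
A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem[HHMN88]{HHMN88}
R.~H\"aggkvist, P.~Hell, D.~J.~Miller and V.~Neumann Lara.
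On multiplicative graphs and the product conjecture.
\emph{Combinatorica} 8 (1988), 63--74.

\bibitem[LS77]{LS77}
R.~C.~Lyndon and P.~E.~Schupp.
\emph{Combinatorial Group Theory}.
Springer, 1977.

\bibitem[Mat24]{Mat24}
T.~Matsushita.
Hom complexes of graphs whose codomains are square-free.
arXiv:2412.19144, 2024.

\bibitem[Shi19]{Shi19}
Y.~Shitov.
Counterexamples to Hedetniemi's conjecture.
\emph{Ann.\ of Math.} 190 (2019), 663--667.

\bibitem[Tar05]{Tar05}
C.~Tardif.
Multiplicative graphs and semi-lattice endomorphisms in the category of graphs.
\emph{J.\ Combin.\ Theory Ser.\ B} 95 (2005), 338--345.

\bibitem[Tar23]{Tar23}
C.~Tardif.
The chromatic number of the product of 5-chromatic graphs can be 4.
\emph{Combinatorica} 43 (2023).

\bibitem[TW19]{TW19}
C.~Tardif and M.~Wrochna.
Hedetniemi's conjecture and strongly multiplicative graphs.
\emph{SIAM J.\ Discrete Math.} 33 (2019). arXiv:1808.04778.

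\bibitem[Wro17]{Wro17}
M.~Wrochna.
Square-free graphs are multiplicative.
\emph{J.\ Combin.\ Theory Ser.\ B} 122 (2017), 479--507. arXiv:1601.04551.

\bibitem[Zhu25]{Zhu25}
X.~Zhu.
A survey on Hedetniemi's conjecture.
arXiv:2502.16078, 2025.

\end{thebibliography}

\end{document}
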